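\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\km}{\mathfrak m}
\newcommand{\kn}{\mathfrak n}

\begin{document}

\title[Universality of line operators]{Line operators, realization spaces of matroids, and the universality of their dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhne and Roulleau showed that multiplication by $-2$ on elliptic modular surfaces is induced by a line operator on the realization space of a matroid. We prove that every dominant rational self-map of a variety of positive dimension over $\QQ$ is birationally conjugate to an iterate of a line operator acting on the realization space of a rank $3$ matroid. The operator can be fixed in advance, for instance as $\Lambda_{\{2\},\{3\}}$.

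The iterate cannot be avoided: a line operator has first dynamical degree at most $4$, the value attained on the modular surfaces. We also show that periodicity under a fixed operator is undecidable for arrangements of a fixed number of rational lines.
\end{abstract}

\maketitle

\section{Introduction}

Which dynamical systems can be produced by intersecting lines and joining points? We study this question for the line operators introduced by Roulleau in \cite{OSO}.

Let $\km,\kn$ be sets of integers $\geq2$ and let $\cC$ be a line arrangement in $\PP^2$. Mark every point at which the number of lines of $\cC$ belongs to $\km$. The arrangement $\Lambda_{\km,\kn}(\cC)$ consists of the lines on which the number of marked points belongs to $\kn$. Thus $\Lambda_{\{2\},\{3\}}(\cC)$ is formed by the lines through exactly three double points of $\cC$.

Occasionally such an operator reproduces the combinatorics of an arrangement while moving its lines. It then induces a rational self-map of the realization space $\cR(M)$ of a matroid $M$. Roulleau found a family of arrangements of six lines on which $\Lambda_{\{2\},\{3\}}$ acts by a map of degree $2$ \cite{Una}, and families on which operators act with period $2$ \cite{OSO}. Looking for further families, K\"uhne and Roulleau \cite{KR,KR2} deformed the regular $n$-gon and its axes. For $n\geq7$ they obtained a matroid whose realizations have the form $\cC\cup\Lambda(\cC)$, where $\Lambda$ is $\Lambda_{\{2\},\{k\}}$ or $\Lambda_{\{2\},\{k-1,k\}}$ with $k=\lfloor n/2\rfloor$. Its realization space is birational to the elliptic modular surface $\Xi_1(n)$, and $\Lambda$ acts as multiplication by $-2$.

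These examples rely on special geometry, such as the group law of a cubic. Our main result is that, if iterates are allowed, a single operator produces every rational dynamical system over $\QQ$. We fix an operator
\begin{equation}\label{eq:hyp}
\Lambda=\Lambda_{\km,\kn},\qquad\text{where }2\in\km\text{ and }\kn\text{ is a finite nonempty set of integers }\geq3.
\end{equation}
This includes all the operators of the previous paragraph. Varieties are integral, but need not be geometrically irreducible.

\begin{thm}\label{thm:main}
Let $X$ be a variety of positive dimension over $\QQ$ and let $f\colon X\dashrightarrow X$ be a dominant rational map. There exist a rank $3$ matroid $M$, an integer $N\geq1$ and a birational map $\psi\colon X\dashrightarrow\cR(M)$, defined over $\QQ$, with the following properties.
\begin{enumerate}[a)]
\item A generic realization of $M$ is a union $\cC\cup\Lambda(\cC)\cup\dots\cup\Lambda^N(\cC)$, in which each $\Lambda^t(\cC)$ has only double points.
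\item Replacing $\cC$ by $\Lambda^N(\cC)$ gives, with a suitable labeling, another realization of $M$.
\item The resulting self-map of $\cR(M)$ makes the following diagram commute:
\[
\begin{array}{ccc}
X&\stackrel{f}{\dashrightarrow}&X\\
\psi\downarrow\phantom{\psi}&&\phantom{\psi}\downarrow\psi\\
\cR(M)&\stackrel{\Lambda^N}{\dashrightarrow}&\cR(M).
\end{array}
\]
\end{enumerate}
\end{thm}

For example, the theorem applies to H\'enon maps, endomorphisms of abelian varieties and automorphisms of K3 surfaces defined over $\QQ$. It also applies to the map of Bell, Diller and Jonsson \cite{BDJ}, whose dynamical degree is transcendental.

Theorem \ref{thm:main} is a dynamical form of the universality theorem of Mn\"ev and Sturmfels \cite{Mnev,Sturmfels} (see also \cite{LV}), which says that every variety over $\QQ$ is birational to a realization space. That theorem gives no control of the operator. The operator acts on all lines at once, so it erases the auxiliary lines of a von Staudt construction and creates unwanted ones. Every auxiliary line must therefore be regenerated by further lines. These bring new moduli, and removing the moduli seems to require yet more lines. We end this regress by making the arrangement draw, in the course of its orbit, the incidences that fix its own position.

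The next result explains why an iterate is needed. Say that $\Lambda^N$ \emph{simulates} $f$ if $f$ is a quotient of the action of $\Lambda^N$ on some invariant family of arrangements, taken up to projective transformations (Definition \ref{def:sim}). This is weaker than the conclusion of Theorem \ref{thm:main}. Let $\lambda(f)$ be the first dynamical degree of $f$.

\begin{thm}\label{thm:speed}
Let $f$ be a dominant rational self-map of a geometrically irreducible variety of dimension $d\geq1$ over $\QQ$.
\begin{enumerate}[a)]
\item For arbitrary $\km,\kn$, if $\Lambda_{\km,\kn}^N$ simulates $f$, then $\lambda(f)\leq4^N$.
\item For $\Lambda$ as in \eqref{eq:hyp}, there is a constant $c$, depending only on $\kn$, such that $\Lambda^N$ simulates $f$ for every integer $N>c\,d\log\lambda(f)$. In particular, $\Lambda$ itself simulates every map with $\lambda(f)=1$.
\end{enumerate}
\end{thm}

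Multiplication by $-2$ on an elliptic surface has dynamical degree $4$. So a) is sharp, and the examples of \cite{KR} have the fastest possible degree growth. No line operator induces multiplication by $3$ in one step.

Roulleau asked for conditions under which the orbit of an arrangement is periodic \cite[Section 2.2]{OSO}. There is no effective criterion.

\begin{thm}\label{thm:undec}
For $\Lambda$ as in \eqref{eq:hyp}, there is an integer $s$ such that no algorithm decides whether a given arrangement of $s$ lines defined over $\QQ$, with only double points, is $\Lambda$-periodic. The same holds for eventual periodicity.
\end{thm}

The paper is organized as follows. Section \ref{sec:prelim} lifts the operator to projective spaces of high dimension, where unwanted incidences are easy to exclude, and explains how to project back to the plane. In Section \ref{sec:computing} we make the operator evaluate arithmetic circuits and run counter machines. Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section \ref{sec:further} proves Theorems \ref{thm:speed} and \ref{thm:undec}.

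Several ingredients are classical. Lemma \ref{lem:staudt} is a version of von Staudt's constructions, and our configurations are the standard representations of gain graphs \cite{Zaslavsky}. The use of periodic patterns to feed gates is modeled on the Game of Life \cite{BCG}. Theorem \ref{thm:speed} a) is a degree argument of the kind used by Kung for parallel computation \cite{Kung}. The growth of the unrestricted join-and-intersect iteration was studied by Cooper and Walters \cite{CW}.

\section{Preliminaries on operators, matroids and projections}\label{sec:prelim}

All fields have characteristic $0$. We put $k=\max\kn$ and $k_0=\min\kn$. Our vector spaces are finite-dimensional over $\QQ$ and come with a basis, but their points may have coordinates in an extension field. A nonzero vector and the projective point it represents are denoted by the same symbol.

\subsection{The operator on caps}

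For a finite set $P\subset\PP(V)$, a \emph{secant} is a line through two points of $P$. For $z\in\PP(V)$, let $\mu_P(z)$ be the number of unordered pairs of points of $P\setminus\{z\}$ that are collinear with $z$. Define
\[
\Phi(P)=\{z:\mu_P(z)\in\kn\}.
\]
The set $P$ is a \emph{cap} if no three of its points are collinear, that is, if $\mu_P$ vanishes on $P$.

Let $\cD$ denote the duality between points and lines of $\PP^2$. If $P\subset\PP^2$ is a cap with more than $k+1$ points, then $\cD(P)$ has only double points, and each point of $P$ lies on more than $k$ secants. Hence
\begin{equation}\label{eq:dual}
\Lambda(\cD(P))=\cD(\Phi(P)).
\end{equation}
From now on we work with points and with $\Phi$.

\subsection{Realization spaces}

The matroid $M$ of a finite set of points in the plane records its collinear triples. A \emph{realization} of $M$ is a set of distinct points, with the same labels, having exactly these collinear triples. Dually it is a labeled line arrangement. The space $\cR(M)$ parametrizes realizations modulo $\mathrm{PGL}_3$. We regard it as a reduced scheme over $\QQ$.

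\begin{lem}\label{lem:staudt}
Let $V_0=V_1\oplus\QQ o$ with $\dim V_1\geq2$, and let $Z_0$ be a finite set of rational points of $\PP(V_1)$. There is a finite set $Z\supset Z_0$ of rational points of $\PP(V_0)$ with the following property. Every map $Z\to\PP^2(F)$ that preserves collinearity and non-collinearity of triples is induced by a linear map $\pi'\colon V_0\otimes F\to F^3$, which is unique up to a scalar.
\end{lem}

\begin{proof}
Start from the basis of $V_1$ and repeatedly form differences $v-w$ of independent vectors. We obtain $e'-e$, then $-e=(e'-e)-e'$, and then every integer vector with at least two nonzero coordinates. Choose a finite list of vectors built in this way that contains the basis and represents every point of $Z_0$. Let $Z$ consist of $o$ and of the points $v$ and $v-o$ for $v$ in the list.

A map as in the statement is injective. Choose a vector $\pi'(o)$ representing the image of $o$. For each basis vector $e$ of $V_1$, there is a unique vector $\pi'(e)$ such that $\pi'(e)$ and $\pi'(e)-\pi'(o)$ represent the images of $e$ and $e-o$. Suppose that $\pi'$ gives the correct images of $v,v-o,w,w-o$, with $v,w$ independent. Then $\pi'(v),\pi'(w),\pi'(o)$ are independent, and the identities
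\[
\langle v-w\rangle=\langle v,w\rangle\cap\langle v-o,w-o\rangle,\qquad
\langle v-w-o\rangle=\langle v-o,w\rangle\cap\langle v-w,o\rangle
\]
show that $\pi'$ gives the correct images of $v-w$ and $v-w-o$. We conclude by induction along the list.
\end{proof}

\subsection{Faithful projections}

The \emph{determinants} of a finite set $P\subset\PP(V)$ are the expressions
\[
\det(\pi p_1,\pi p_2,\pi p_3),\qquad
\det(\pi p_1\times\pi p_2,\ \pi p_3\times\pi p_4,\ \pi p_5\times\pi p_6)\qquad(p_i\in P),
\]
viewed as polynomials in the entries of a linear map $\pi$ from $V$ to a space of dimension $3$. A particular map $\pi$ is \emph{faithful} on $P$ if the only determinants vanishing at $\pi$ are those that vanish identically. A faithful map sends non-collinear triples to non-collinear triples.

\begin{lem}\label{lem:faithful}
If $P$ is a cap with at least three points and $\pi$ is faithful on $P$, then $\pi(P)$ is a cap and $\Phi(\pi(P))=\pi(\Phi(P))$.
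\end{lem}

\begin{proof}
Clearly $\pi(P)$ is a cap, and distinct secants map isomorphically to distinct secants. We claim that three distinct lines $l_1,l_2,l_3$ without a common point have a nonzero determinant. This is clear if they are coplanar. Otherwise two of them, say $l_1$ and $l_2$, are skew. A point of $l_3$ outside $l_1\cup l_2$ lies on at most one line meeting $l_1$ and $l_2$. The lines meeting $l_1$ and $l_2$ through one of the finitely many other points of $l_3$ lie in a plane. So the lines meeting all three $l_i$ are contained in a surface. Projection from a general point of the span of the $l_i$ therefore gives three distinct lines without a common point. The claim follows by induction on the dimension of the span.

Thus three distinct secants are concurrent if and only if their images are. Maximal families of at least three concurrent secants then correspond under $\pi$, as do their common points. The common point belongs to the cap exactly when the secants share an endpoint. Since $k_0\geq3$, the lemma follows.
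\end{proof}

We shall need one rational map that is faithful on infinitely many sets. We use the theorem on unit equations \cite[Theorem 1.1]{ESS}: if $\mathcal G$ is a finitely generated multiplicative group in a field of characteristic $0$, then for each $n$ the equation $z_1+\dots+z_n=1$ has finitely many solutions in $\mathcal G^n$ with no vanishing nonempty subsum.

\begin{lem}\label{lem:rational}
Let $\Theta$ be a finite set of nonzero elements of a field. There is a map $\pi\colon V\to\QQ^3$ that is faithful on every finite set of points with coordinates in $\{0\}\cup2^{\ZZ}\Theta$.
\end{lem}

\begin{proof}
Number the entries of $\pi$ and give the $j$-th entry the value $3^{b\cdot7^j}$, with $b$ a large integer. Distinct monomials of degree at most $6$ become distinct powers of $3^b$. After expansion, the value of a determinant is a sum of boundedly many terms $3^{bi}2^a\theta$. Here $i$ identifies the monomial, $a\in\ZZ$, and $\theta$ lies in a finite set independent of $b$.

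If this sum is zero, split it into minimal vanishing subsums. By the theorem on unit equations, the ratio of two terms of such a subsum lies in a finite set independent of $b$. Hence the rational number $3^{b(i-i')}2^{a-a'}$ also lies in such a set, and for large $b$ this forces $i=i'$. So each subsum involves only one monomial, and every coefficient of the determinant is zero.
\end{proof}

\section{Computing with a line operator}\label{sec:computing}

\subsection{Gain graphs}

Let $v_1,\dots,v_s$ be linearly independent vectors. A \emph{gain graph} on these vertices is a set of points $v_i-uv_j$ with $u\neq0$, at most one for each pair $\{i,j\}$. Such a point is an edge of gain $u$ from $v_i$ to $v_j$, and of gain $u^{-1}$ in the other direction. The gain of a path is the product of the gains of its edges.

\begin{lem}\label{lem:gain}
A gain graph $P$ without triangles is a cap. For $z=v_i-uv_l$ with $u\neq0$, the number $\mu_P(z)$ is the number of paths of length two and gain $u$ from $v_i$ to $v_l$. For all other points $z$ we have $\mu_P(z)\leq2$.
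\end{lem}

\begin{proof}
We examine the supports of the points of a secant other than its two endpoints. If the endpoints are disjoint edges, the support has four elements. Four vertices split into two edges in at most two ways, since there is no triangle.

If the endpoints are $v_i-uv_j$ and $v_j-u'v_l$, the support is $\{i,j,l\}$, except at the point $v_i-uu'v_l$. Three vertices carry at most one path of length two. Finally $v_i$ and $v_l$ are not adjacent, so no secant contains a third point of $P$.
\end{proof}

\subsection{Clocks}

We first show that any periodic sequence of rational points can be supplied without side effects.

\begin{lem}\label{lem:glue}
Let $V',V''$ be subspaces with $V'\cap V''=\langle q\rangle$, and let $P'\subset\PP(V')$ and $P''\subset\PP(V'')$ be finite. Assume that $q$ belongs to both sets or to neither, and that every line through $q$ contains at most two points of $P''\setminus\{q\}$. Then $\mu_{P'\cup P''}=\mu_{P'}+\mu_{P''}$ on $\PP(V')\cup\PP(V'')$, and $\mu_{P'\cup P''}\leq2$ elsewhere.
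\end{lem}

\begin{proof}
The only new secants join a point $p'\in P'\setminus\{q\}$ to a point $p''\in P''\setminus\{q\}$. They meet $\PP(V')\cup\PP(V'')$ only in their endpoints. Any other point $z$ of such a secant determines $p''$ modulo $V'$, up to a scalar. This confines $p''$ to one line through $q$ and leaves at most two choices. The points $z$ and $p''$ determine $p'$.
\end{proof}

\begin{prop}\label{prop:clock}
Let $N_0\geq3$, and let $Q_t$, for $t\in\ZZ/N_0\ZZ$, be finite sets of rational points of $\PP(V_0)$. There are a space $V\supset V_0$ and finite sets $\Omega_t$ of rational points of $\PP(V)\setminus\PP(V_0)$ with the following property. If $P\subset\PP(V_0)$ is a cap whose points and secants avoid $Q_{t+1}$, then $P\cup\Omega_t$ is a cap and
\[
\Phi(P\cup\Omega_t)=\Phi(P)\cup Q_{t+1}\cup\Omega_{t+1}.
\]
\end{prop}

\begin{proof}
Put $n=2^{N_0}-1$. Let $\Gamma_t$ be the graph on $\ZZ/n\ZZ\times\{1,\dots,k\}$ in which $(i,\alpha)$ and $(j,\beta)$ are adjacent when $i-j=\pm2^t$. It depends only on $t$ modulo $N_0$. Since $n$ is odd and $n>3$, it has no triangle. Two distinct vertices have $2k$ common neighbors if $i=j$, have $k$ if $i-j=\pm2^{t+1}$, and have none otherwise.

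Attach affinely independent vectors $y_v$ to the vertices, and view $\Gamma_t$ as the set of points $y_v-y_{v'}$ given by its edges. Translating all the $y_v$ by an auxiliary vector makes them linearly independent. So by Lemma \ref{lem:gain}, $\Gamma_t$ is a cap and $\Phi(\Gamma_t)=\Gamma_{t+1}$.

Given a rational vector $p$ and a time $t_0$, take $y_{(0,1)}=0$ and $y_{(1,1)}=p$, and take new basis vectors for the other $y_v$. We call the sequence $\Gamma_{t-t_0}$ a \emph{clock} for $(p,t_0)$. It contains $p$ exactly when $t\equiv t_0\pmod{N_0}$. Two other edges are collinear with $p$ only if they join a common vertex to $(0,1)$ and $(1,1)$. So a line through $p$ contains at most two other edges.

For each $t_0$ and each $q\in Q_{t_0+1}$, take $k$ new basis vectors $w$. For each of them take a clock for $(w,t_0)$ and a clock for $(q-w,t_0)$. Let $\Omega_t$ be the union of all clocks at time $t$.

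We build $P\cup\Omega_t$ from $P$ by Lemma \ref{lem:glue}. First we attach the pairs $\{w,q-w\}$ with $t_0=t$, each along its point $q$. This raises $\mu$ from $0$ to $k$ on $Q_{t+1}$ and changes no other value on $\PP(V_0)$. Outside $\PP(V_0)$ we have $\mu\leq2$, and $\mu=0$ at all the points $w$ and $q-w$, for every $t_0$. Next we attach each clock along its point $w$ or $q-w$. On the span of a clock, $\mu$ then equals the function $\mu$ of that clock alone. Outside these spans, the earlier values are unchanged and the new values are at most $2$. Both assertions follow.
\end{proof}

\subsection{Wires and gates}\label{sec:gates}

A \emph{node} is a set of $k+2$ basis vectors with two distinguished subsets of size $k+1$, its \emph{sides}. The two sides share exactly $k$ vectors. If $A$ is a side, $A^*$ denotes the other side of its node. Different nodes are disjoint. For sets of vectors $A,B$ and $u\neq0$, put
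\[
[A,B;u]=\{a-ub:a\in A,\ b\in B\}.
\]
If $A$ and $B$ are sides of different nodes, we call this set a \emph{wire of value} $u$. If $B$ is replaced by a single vector, we call it a \emph{star}.

\begin{lem}\label{lem:chain}
Let $P$ be the union of a chain of wires $[A_i,B_i;u_i]$, $1\leq i\leq s$, with $A_{i+1}=B_i^*$, running through $s+1$ distinct nodes. We allow $A_1$ and $B_s$ to be single vectors. Then $P$ is a cap and
\[
\Phi(P)=\bigcup_{i=1}^{s-1}[A_i,B_{i+1};u_iu_{i+1}].
\]
\end{lem}

\begin{proof}
The graph is bipartite, so Lemma \ref{lem:gain} applies. A vector of $A_i$ and a vector of $B_{i+1}$ are joined by $k$ paths of length two, all of gain $u_iu_{i+1}$. The only other paths of length two join vectors of the same node, and they have gain $1$. Each neighboring side contributes $0$ or $k+1$ of them, and each neighboring single vector contributes at most one. Their number is therefore at most $2$ or greater than $k$.
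\end{proof}

We now describe the gates. In one \emph{step} we add some rational points, called \emph{constants}, and apply $\Phi$. Symbols that have not yet appeared in a gate denote new nodes or new basis vectors.

\smallskip\noindent\emph{Deletion, creation and inversion.} A wire or a point that is left alone disappears in one step. A wire of rational value is created by adding its points as constants. Inversion takes no step, since $[A,B;u]=[B,A;u^{-1}]$ as sets of projective points.

\smallskip\noindent\emph{Move.} Adding $[B^*,C;1]$ to $[A,B;u]$ gives $[A,C;u]$. The end $A$ can be moved in the same way. If $C$ is a single vector, the result is a star.

\smallskip\noindent\emph{Copy.} Adding $[D,A^*;1]$ and $[B^*,C;1]$ to $[A,B;u]$ gives the wires $[D,B;u]$ and $[A,C;u]$, which have no node in common.

\smallskip\noindent\emph{Product.} To $[A,B;u]$ and $[D,E;v]$ add $[B^*,C;1]$ and $[C^*,D^*;1]$. One step gives $[A,C;u]$, $[C^*,E;v]$ and the lone wire $[B^*,D^*;1]$. A second step gives $[A,E;uv]$.

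\smallskip\noindent\emph{Subtraction of $1$.} Let $u\neq1$. By copies and moves, produce one star $[A_b,\{b\};u]$ for each vector $b$ of a side $B$, with the $A_b$ in different nodes. Since
\[
a-ub=(a-b)-(u-1)b,
\]
this star equals $[A_b-b,\{b\};u-1]$, where $A_b-b=\{a-b:a\in A_b\}$. Take the translated nodes as vertices, and add $[C,A_b^*-b;1]$ for every $b$. The graph is bipartite. A vector of $C$ and a vector of $B$ are joined by $k$ paths of gain $u-1$. Two vectors of $C$ are joined by $(k+1)^2$ paths of gain $1$. Two translated vectors are joined by $0$, $1$, $k+1$ or $k+2$ paths of gain $1$. There are no other paths of length two, so the result is $[C,B;u-1]$.

\smallskip\noindent\emph{Test.} Let $u\in4^{\ZZ}$, and produce stars $[A_b,\{b\};u]$ as above. For each $b\in B$, choose distinct $a_b,a_b'\in A_b$ and sets $Y_b,Y_b'$ of $k$ and $k_0-1$ new vectors. Add
\[
[C,Y_b\cup\{a_b\};1],\qquad[C,Y_b'\cup\{a_b'\};2],\qquad[Y_b\cup Y_b',\{b\};1].
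\]
The graph is bipartite, with $C\cup B$ as one part. From a vector of $C$ to $b$ there are $k$ paths of gain $1$, another $k_0-1$ of gain $2$, and two further paths of gains $u$ and $2u$. If $u=1$, the totals for the gains $1$ and $2$ are $k+1$ and $k_0$. If $u\neq1$, they are $k$ and $k_0-1$. Two vectors of $C$ are joined by more than $k$ paths of gain $1$, and two vectors of $B$ by none. Two vertices of the other part are joined by $0$ or $k+1$ paths of equal gain through $C$, and by at most one more path. So the result is $[C,B;2]$ if $u=1$, and $[C,B;1]$ otherwise.

\smallskip\noindent\emph{Display.} Given wires of values $y_1,y_2$, produce the stars $[A_1,\{e_1\};y_1]$ and $[A_2,\{e_2\};-y_2]$; for the second one, use constants of gain $-1$ in the move. Put $v_1=e_0+y_1e_1$ and $v_2=-y_2e_2$. The two stars equal $[\{v_1\},A_1+e_0;1]$ and $[A_2,\{v_2\};1]$. Add $[A_1^*+e_0,C;1]$ and $[C^*,A_2^*;1]$. Lemma \ref{lem:chain} applies to these independent vertices. As in the product gate, two steps give the single point
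\begin{equation}\label{eq:display}
v_1-v_2=e_0+y_1e_1+y_2e_2,
\end{equation}
which then disappears.

\smallskip
Gates acting on disjoint sets of basis vectors can run simultaneously, since their union is again a gain graph without triangles. Moreover, each constant involves a basis vector that does not occur in the preceding step. It is therefore not in the span of the preceding configuration, as Proposition \ref{prop:clock} requires.

\subsection{Circuits and cycles}

A \emph{circuit} is a finite list of instructions. Each instruction introduces a nonzero rational number, or applies to inputs or earlier values one of the operations $uv$, $u^{-1}$, $u-1$, test or display. Some values are designated as outputs. The circuit is \emph{valid} at an input if all values are nonzero and all tested values lie in $4^{\ZZ}$.

Addition is available when its result is nonzero, because $u+v=-v\,(-u/v-1)$. To evaluate a polynomial with terms $m_1,\dots,m_s$, we compute $c+m_1+\dots+m_s-c$ from left to right. Given finitely many inputs with nonzero coordinates at which the polynomial does not vanish, this circuit is valid at all of them for all but finitely many $c\in\QQ$. Unless stated otherwise, polynomials are evaluated in this way.

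Let $G$ be a circuit with $s$ inputs and $s$ outputs. We turn it into a periodic schedule of steps, called a \emph{cycle}. It has a waiting phase followed by a working phase.

For each $i\leq s$ choose ten nodes indexed by $\ZZ/10\ZZ$, with a preferred side in each. A wire between the preferred sides of nodes $0$ and $1$ is called the $i$-th \emph{register}. A \emph{lap} consists of ten moves of every register: at step $j$, for $0\leq j\leq9$, the end at node $j$ moves to the preferred side of node $j+2$. A lap restores the registers. Each of its nodes is in use during only three cyclically consecutive steps. The waiting phase is a sequence of laps, all on the same nodes.

The working phase first moves both ends of each register to new nodes. It then evaluates $G$ by the gates, using moves to keep alive the wires that are still needed. Its last two steps move the outputs into the registers. It can be lengthened at will by extra moves. If $G$ has depth $\delta$ and uses each value at most twice, then $O(\delta+1)$ steps suffice, with an implied constant depending only on $\kn$.

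Let $V_0$ be spanned by all the basis vectors used so far and one further basis vector $o$. Neither $V_0$ nor the set of gate constants depends on the number of laps.

\begin{prop}\label{prop:cycle}
Let $Z$ be a nonempty finite set of rational points of $\PP(V_0)$. Use $|Z|$ laps, and let $N_0$ be the length of the cycle. There is a space $V\supset V_0$ such that, for every input $u$ at which $G$ is valid, there are caps $S_0(u),\dots,S_{N_0}(u)$ in $\PP(V)$ with the following properties.
\begin{enumerate}[a)]
\item $\Phi(S_t(u))=S_{t+1}(u)$ for $t<N_0$, and $S_{N_0}(u)=S_0(G(u))$.
\item $S_t(u)$ is the union of the points produced by the gates and of two sets $Q_t\subset\PP(V_0)$ and $\Omega_t$ of rational points independent of $u$. At time $0$, the first part consists of the registers, with values $u_1,\dots,u_s$.
\item The union of the sets $Q_t$ consists of $Z$ and the gate constants.
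\end{enumerate}
\end{prop}

\begin{proof}
Let $Q_t$ be the set of gate constants of step $t$. Assign one lap to each $z\in Z$, and choose a basis vector $e$ occurring in $z$. This lap contains three consecutive steps $t-1,t,t+1$ in which $e$ is unused. Add $z$ to $Q_t$.

The point $z$ is outside the span of the configuration at step $t-1$. At step $t$, a new secant meets the hyperplane where the $e$-coordinate vanishes only in its other endpoint. Each point off this hyperplane, other than $z$, lies on at most one secant. So the configuration remains a cap, its image under $\Phi$ is unchanged, and its points and secants still avoid $Q_{t+1}$. Now apply Proposition \ref{prop:clock}.
\end{proof}

\subsection{Counter machines}\label{sec:counter}

A \emph{counter machine} has finitely many states, which we number by positive integers, and finitely many counters $c_i$. In one transition it reads its state and which counters are zero. It then changes state, adds $0$ or $\pm1$ to each counter, and prints a letter from a finite alphabet. See \cite{Minsky}.

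One transition is computed by a circuit whose inputs and outputs are the state and the numbers $4^{c_i}$. First test each $4^{c_i}$. The state and the test results range over a finite set. By interpolation, the following quantities are therefore polynomials in them: the new state, the factor $1$ or $4^{\pm1}$ for each counter, and the numbers
\[
\chi_j=\begin{cases}2&\text{if the letter $j$ is printed,}\\1&\text{otherwise.}\end{cases}
\]
Evaluate these polynomials and multiply each $4^{c_i}$ by its factor. This circuit is valid at every configuration of the machine. Apart from the values $4^{c_i}$, all its values lie in a fixed finite set.

\section{Rational maps on realization spaces}\label{sec:main}

In this section we prove Theorem \ref{thm:main}. Let $K=\QQ(X)$, let $\sigma=f^*\colon K\to K$, and put $r=\dim X+1\geq2$.

A cycle that merely evaluates $f$ would leave the projection to the plane as a large space of moduli. We shall insert many idle cycles, which move a displayed point by elements of $\mathrm{SL}_3(\ZZ)$. Every rational point of the plane is the center of a transvection in this group, so these displays can locate any finite set of rational points. The list of displays is stored in a counter. We can therefore choose it after the projection, without adding any point to the clocks.

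\subsection{The program}

The group $\mathrm{SL}_3(\ZZ)$ acts on $\PP^r$ through the first three homogeneous coordinates, and so acts birationally on the points $y=(1:y_1:\dots:y_r)$. Fix elements $\gamma_1=1,\gamma_2,\dots,\gamma_m$ that generate it as a monoid.

Fix a counter machine with letters $0,\dots,m$ and the following property. For every word in the letters $1,\dots,m$, there is an initial configuration from which the machine prints this word, with extra letters $1$ interspersed, and then prints $0$. This last transition restores the initial configuration, and every counter is zero at some moment of the run. To obtain such a machine, store the word in base $m+1$ in one counter. Empty that counter into two others, restore it from one of them, and decode the other by repeated division.

Let $\Delta\geq1$ be an integer depending only on $r$, to be specified below. Choose nonzero generators $x=(x_1,\dots,x_r)$ of $K$ whose irreducible relation $g(x)=0$ over $\QQ$ has degree greater than $\Delta$. For this, take a transcendence basis, replace one of its members by its $(\Delta+1)$-th power, and adjoin a primitive element. Projective transformations preserve degrees, so
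\begin{equation}\label{eq:generic}
\text{no nonzero rational polynomial of degree}\leq\Delta\text{ vanishes at }\gamma x,\quad\text{for any }\gamma\in\mathrm{SL}_3(\ZZ).
\end{equation}

Write $\sigma(x)=\hat f(x)$, where $\hat f$ is a tuple of quotients of polynomials that do not vanish at $x$. Choose a circuit for $\hat f$ and $g+1$ that is valid at $x$. It is also valid at a general rational point $\omega$, which we fix.

The circuit $G$ performs one transition of the counter machine, as in Section \ref{sec:counter}. It has $r$ further inputs $y=(y_1,\dots,y_r)$, on which it acts as follows:
\begin{enumerate}
\item display $(y_1,y_2)$;
\item compute $w=\omega+(\chi_0-1)(y-\omega)$;
\item compute $\hat f(w)$ and $g(w)+1$, and discard the latter;
\item compute the $\gamma_jy$ and output $(\chi_0-1)\hat f(w)+\sum_{j=1}^m(\chi_j-1)\gamma_jy$.
\end{enumerate}
A cycle is \emph{active} if the letter $0$ is printed, and \emph{idle} otherwise. We choose the circuits in (2) and (4) to be valid in an active cycle with $y=x$, and in all idle cycles with $y=\eta$, a tuple of indeterminates. Only finitely many inputs to these circuits are involved. The active cycle sends $x$ to $\sigma(x)$. An idle cycle with letter $j$ sends $y$ to $\gamma_jy$.

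In an idle cycle, part (3) receives only the rational point $\omega$. Parts (1), (2) and (4) depend on $X$ and $f$ only through rational constants. So there is $\Delta_0\geq1$, depending only on $r$, such that every value in an idle cycle is a quotient of rational polynomials in $\eta$ of degree at most $\Delta_0$. Each point then has polynomial coordinates of degree at most $2\Delta_0$, and each determinant has degree at most $12\Delta_0$ in $\eta$. We take $\Delta=12\Delta_0$.

\subsection{The matroid}

Let $V_0$ be the space attached to $G$. Let $Z_0$ consist of the gate constants and of the points $e$ and $e-ue'$. Here $e\neq e'$ run through the basis vectors other than $o$, and $u$ runs through $1$, $2$ and the states of the machine. Let $Z$ be given by Lemma \ref{lem:staudt}, and apply Proposition \ref{prop:cycle} to it. Then all the sets $Q_t$ are contained in $Z$. Put $\Omega=\bigcup_t\Omega_t$.

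Consider the sets $S_t$ for all configurations of the machine, with $y=x$ in active cycles and $y=\eta$ in idle cycles. Their coordinates lie in $\{0\}\cup2^{\ZZ}\Theta$ for one finite set $\Theta\subset K(\eta)^*$. By Lemma \ref{lem:rational}, there is a rational map $\pi$ that is faithful on all these sets and on $Z$. After a change of coordinates, $\pi$ sends the vectors $e_0,e_1,e_2$ of \eqref{eq:display} to the standard basis.

By \eqref{eq:generic}, substituting $\gamma x$ for $\eta$ does not annihilate any value of an idle cycle, nor any determinant that is nonzero at $\pi$. Hence every idle cycle is valid at $y=\gamma x$, and $\pi$ is faithful on its sets $S_t$.

We now choose the word. For each point $p\in\pi(Z\cup\Omega)$, choose an integer vector $v_p$ representing it and a nonzero integral linear form $l_p$ with $l_p(v_p)=0$. The transvection
\begin{equation}\label{eq:transvection}
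\varepsilon_p(\xi)=\xi+l_p(\xi)\,v_p
\end{equation}
belongs to $\mathrm{SL}_3(\ZZ)$. Let $T_0$ be the identity, and let $T_1,T_2$ be the translations $y_1\mapsto y_1+1$ and $y_2\mapsto y_2+1$. Choose a word $j_1\dots j_n$ whose total product $\gamma_{j_n}\cdots\gamma_{j_1}$ is $1$, and whose partial products $\gamma_{j_i}\cdots\gamma_{j_1}$ include all the elements $T_a$ and $\varepsilon_pT_a$, for $a=0,1,2$.

Start from the corresponding configuration of the machine, with $y=x$. After a sequence of idle cycles we again have $y=x$, and then one active cycle takes place. Let $N$ be the total number of steps, and write $S_0,\dots,S_N$ for the successive caps. Then $S_N=\sigma(S_0)$. Put $\cC_t=\cD(\pi(S_t))$. Lemma \ref{lem:faithful} and \eqref{eq:dual} give $\cC_t=\Lambda^t(\cC_0)$ for $t\leq N$. Since $\pi$ is rational and $\Lambda$ commutes with field embeddings,
\begin{equation}\label{eq:shift}
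\Lambda^N(\cC_t)=\sigma(\cC_t)\qquad(0\leq t\leq N).
\end{equation}

\begin{defn}
Let $M$ be the matroid of the set $\pi(S_0)\cup\dots\cup\pi(S_N)\subset\PP^2(K)$.
\end{defn}

For a point $x'$ of the hypersurface $X'=\{g=0\}$, we can perform the same run with $x'$ in place of $x$. Let $U\subset X'$ be the locus where this run is valid and its projection by $\pi$ realizes $M$. Coincidences and collinearities at the generic point persist under specialization. So $U$ is open and dense, and we obtain a morphism $\psi\colon U\to\cR(M)$. It is injective, because $x_i'$ is a cross-ratio of the images of $a$, $b$, $a-b$ and a register point $a-x_i'b$.

\subsection{All realizations come from $X$}

\begin{prop}\label{prop:rigid}
Every realization of $M$ over a field $F$ is projectively equivalent to $\psi(x')$ for some $x'\in U(F)$.
\end{prop}

\begin{proof}
Fix a realization. For $p\in\bigcup_tS_t$, let $\tilde p\in\PP^2(F)$ be the point realizing $\pi(p)$.

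\emph{The set $Z$.} The map $\pi$ is faithful on $Z$. By Lemma \ref{lem:staudt}, there is a linear map $\pi'$ on $V_0\otimes F$ with $\tilde z=\pi'(z)$ for all $z\in Z$. It sends any three basis vectors to independent vectors. After a projective transformation, it sends $e_0,e_1,e_2$ to the standard basis.

\emph{The registers.} A register point $a-ub$ of $S_0$ is collinear with $a$ and $b$, and distinct from them. So it is realized by $\pi'(a)-u_{ab}\pi'(b)$ for some $u_{ab}\in F^*$. The points $a-ub$, $a-ub'$ and $b-b'\in Z$ are collinear, which gives $u_{ab}=u_{ab'}$. Likewise $u_{ab}=u_{a'b}$. Each register thus has a well-defined value in the realization. Call these values $x_1',\dots,x_r'$ for the data and $\theta_i4^{c_i}$ for the counters. The state register has its true value, because its points belong to $Z$.

\emph{The gates.} Perform the run on these values, but let each test return the value that it returns in the original run. We claim that all values are nonzero, and that each point produced by a gate is realized by the image under $\pi'$ of the corresponding point of the new run.

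We argue by induction on time. Constants and outputs of tests belong to $Z$, so the claim holds for them. Any other new point has the form $v-uu'v''$. It lies on the secants through $v-uv'$ and $v'-u'v''$, for $k$ middle vertices $v'$. Two of these secants are distinct lines of $M$, because $\pi(S_t)$ is a cap. By induction, their realizations both contain the image under $\pi'$ of the corresponding point of the new run. This image is nonzero, being a nontrivial combination of two independent vectors, and so it is the realized point.

A zero value could only arise from a subtraction of $1$. There the point $a-ub$ is distinct in $M$ from $a-b\in Z$, so its value in the realization is not $1$. This proves the claim.

\emph{The control and the equation.} The states and test results are the true ones. So are the letters and the factors that multiply the counters. Each $\theta_i$ is therefore constant during the run. When $c_i=0$, the points of the corresponding register belong to $Z$, so $\theta_i=1$. The new run is thus the run of $G$ at $x'$.

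In the active cycle we have $w=x'$. The wire carrying $g(w)+1$ has value $1$ in the original run, so its points belong to $Z$. It follows that $g(x')=0$.

\emph{The rational points.} Put $\xi=(1,x_1,x_2)$ and $\xi'=(1,x_1',x_2')$. The displayed points include $T_a\xi$ and $\varepsilon_pT_a\xi$. By the above, they are realized by $T_a\xi'$ and $\varepsilon_pT_a\xi'$.

Fix $p\in\pi(Z\cup\Omega)$. The coordinates of $T_a\xi$ are linearly independent over $\QQ$, by \eqref{eq:generic}. Hence $p$, $T_a\xi$ and $\varepsilon_pT_a\xi$ are three distinct collinear points. The three points $T_a\xi$ are not collinear, so at least two of the resulting lines through $p$ are distinct. In the realization, these two lines remain distinct and meet at the point realizing $p$. By \eqref{eq:transvection}, the line through the distinct points $T_a\xi'$ and $\varepsilon_pT_a\xi'$ contains $v_p$. So $p$ is realized by $v_p$ itself.

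Thus $\tilde z=\pi(z)$ for all $z\in Z\cup\Omega$. The uniqueness in Lemma \ref{lem:staudt} gives $\pi'=\pi$ on $V_0$. The realization is therefore the projection by $\pi$ of the run at $x'$. In particular $x'\in U(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:rigid}, the morphism $\psi\colon U\to\cR(M)$ is bijective on geometric points. As the characteristic is $0$, the reduced scheme $\cR(M)$ is irreducible and $\psi$ is birational. The variety $U$ is birational to $X$.

Over the generic point, the realization is $\cC_0\cup\dots\cup\cC_N$, which gives a). By \eqref{eq:shift}, applying $\Lambda^N$ to each $\cC_t$ produces the image of this realization under $\sigma=f^*$. This gives b) and c). The first $2N$ steps depend only on the vanishing or non-vanishing of finitely many functions on $U$. So the same statements hold at every point of a dense open subset.
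\end{proof}

\section{Further results}\label{sec:further}

\subsection{The dynamical degree}

Let $X$ be a normal projective variety of dimension $d$, with an ample divisor $H$ and function field $K$. The height of a point $y=(y_0:\dots:y_s)\in\PP^s(K)$ is
\[
h(y)=\sum_D\max_i(-\operatorname{ord}_Dy_i)\,\deg_HD,
\]
where $D$ runs through the prime divisors of $X$. The height of $u\in K$ is that of $(1:u)$. Suppose that $H$ is very ample and that $x\in\PP^s(K)$ gives the embedding. Then $h(\sigma^jx)=(f^j)^*H\cdot H^{d-1}$, and
\[
\lambda(f)=\lim_{j\to\infty}h(\sigma^jx)^{1/j}.
\]
This limit exists and is a birational invariant \cite{DS,Dang}.

\begin{defn}\label{def:sim}
The iterate $\Lambda_{\km,\kn}^N$ \emph{simulates} $f$ if there are a finitely generated field $L\supset K$, an endomorphism $\tau$ of $L$ extending $\sigma$, and a labeled arrangement $\cC$ over $L$, such that:
\begin{enumerate}[i)]
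\item $\Lambda_{\km,\kn}^N(\cC)$, suitably labeled, is projectively equivalent to $\tau(\cC)$;
\item $\cC$ contains four lines in general position, and once these are sent to the standard frame, the coordinate ratios of the lines of $\cC$ generate a field containing $K$.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:speed} a)]
The field $L$ is a finite extension of the function field of some $X\times\PP^n$. Take the normalization of this product in $L$, polarized by the pullback of the product polarization. On points defined over $K$, the resulting height is a positive multiple of $h$.

Every line of $\Lambda_{\km,\kn}(\cC)$ has a normal vector of the form $(l_1\times l_2)\times(l_3\times l_4)$, where the $l_i$ are normal vectors of lines of $\cC$. The height of a cross product is at most the sum of the heights of its factors. Hence the lines of $\Lambda_{\km,\kn}^{Nj}(\cC)$ have height $O(4^{Nj})$.

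By i) and induction, $\Lambda_{\km,\kn}^{Nj}(\cC)$ is projectively equivalent to $\tau^j(\cC)$. By ii), each coordinate ratio of $x$ is a fixed rational function of the normalized lines of $\cC$. The same function of the normalized lines of $\tau^j(\cC)$ gives the corresponding ratio of $\sigma^jx$. Therefore $h(\sigma^jx)=O(4^{Nj})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed} b)]
Choose a projectively normal embedding $x=(1:x_1:\dots:x_s)$ of a normal model of $X$, with all $x_i\neq0$.

We first note that an element $u\in K^*$ of height at most $b$, where $b\geq1$, is a quotient of polynomials in the $x_i$ of degree at most $b$. Indeed, fix a finite linear projection $X\to\PP^d$. It sends each prime divisor to a hypersurface of no larger degree. Multiplying the equations of these hypersurfaces gives a form $p$ of degree $b$, nonzero on $X$, whose divisor dominates the polar divisor of $u$. Then $up$ is a section of $\mathcal O_X(b)$, hence a form.

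Let $\ell$ be large and put $b=h(\sigma^\ell x)$. The polynomials of degree at most $b$ span a subspace of $K$ of dimension $O(b^d)$. So the numerator and denominator of each $\sigma^\ell(x_i)$ are combinations of $O(b^d)$ monomials that are linearly independent in $K$. In particular no partial sum vanishes. Use balanced binary trees to copy the inputs, form the monomials and add them. The resulting circuit sends $x$ to $\sigma^\ell x$. Its working phase has at most $c\,d\log b+O(1)$ steps, where $c$ depends only on $\kn$ and the error term is independent of $\ell$.

Suppose that $N>c\,d\log\lambda(f)$. For large $\ell$, we can lengthen the working phase so that, with $3s$ laps, the cycle has exactly $N\ell$ steps. We also keep an extra copy of each $x_i$ alive by moves, and delete it in the last step. At time $N(\ell-1)$, this copy contains a point $a_i-x_ia_i'$. Apply Proposition \ref{prop:cycle} with $Z$ consisting of the $3s$ points $a_i$, $a_i'$ and $a_i-a_i'$. We obtain caps $S_t$ over $K$ with $S_{N\ell}=\sigma^\ell(S_0)$.

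For $j\in\{0,\dots,\ell-1\}$, put $R_j=\sigma^{\ell-1-j}(S_{Nj})$. Then $\Phi^N(R_j)=\sigma(R_{j+1})$, with indices modulo $\ell$. Place the $R_j$ in the summands of $V^{\oplus\ell}$. A point outside the summands lies on at most one secant, so the $\ell$ parts evolve independently.

Project by $(\pi_0,\dots,\pi_{\ell-1})$, where the $\pi_j$ are matrices of independent indeterminates. This map is faithful on every finite set defined over $K$. Let $L$ be generated over $K$ by these indeterminates, and extend $\sigma$ to $L$ by $\tau(\pi_{j+1})=\pi_j$. The arrangement $\cC=\cD\big(\bigcup_j\pi_j(R_j)\big)$ satisfies $\Lambda^N(\cC)=\tau(\cC)$.

Finally, the field in ii) contains all cross-ratios of concurrent lines in the forward orbit of $\cC$. That orbit contains the duals of the images under $\pi_{\ell-1}$ of $a_i$, $a_i'$, $a_i-a_i'$ and $a_i-x_ia_i'$. So the field contains every $x_i$.
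\end{proof}

\subsection{Periodic line arrangements}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
There is a counter machine for which it is undecidable whether it halts on a given input $\nu\in\mathbb N$ \cite{Minsky}. Modify it so that it keeps a copy of $\nu$ and counts its transitions in an extra counter. If the original machine halts, the new one clears its other counters and returns to its initial configuration. Otherwise the extra counter is unbounded.

Apply Proposition \ref{prop:cycle} to the circuit of Section \ref{sec:counter} for this machine, with any nonempty $Z$. By Lemma \ref{lem:rational}, one rational map $\pi$ is faithful on the sets $S_t$ for all configurations. Let $\cC(\nu)$ be the dual of $\pi(S_0)$ for the initial configuration with input $\nu$. This arrangement is defined over $\QQ$ and has only double points. Its number of lines does not depend on $\nu$. It is computable from $\nu$, since $\pi$ and the remaining data are fixed.

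Each application of $\Lambda^{N_0}$ performs one transition. If the original machine halts on $\nu$, then $\cC(\nu)$ is periodic. Otherwise its orbit contains the duals of the points $\pi(a-4^cb)$ for infinitely many $c$, where $a,b$ are fixed vectors of the register of the extra counter. These lines are distinct, so the orbit is not eventually periodic.
\end{proof}

\begin{rem}
It follows that the period of a periodic arrangement of $s$ rational lines is not bounded by any computable function of the size of its coefficients.
\end{rem}

\begin{rem}
We have made no attempt to minimize $M$ or $N$ in Theorem \ref{thm:main}. We do not know whether the factor $d$ in Theorem \ref{thm:speed} b) is necessary. Since our clocks never stop, the proof of Theorem \ref{thm:undec} also leaves open whether one can decide if an orbit reaches the empty arrangement.
\end{rem}

\end{document}
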